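\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\Qb{\overline{\mathbb Q}}
\def\Ra{{\mathbb R}_{\mathrm{alg}}}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\ii{\mathrm i}
\def\Sk{\operatorname{Skolem}}
\def\ord{\operatorname{ord}}
\def\Res{\operatorname{Res}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\le{\leqslant}
\def\ge{\geqslant}

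\begin{document}

\title[Undecidability of the Parametric Skolem Problem]
{On the undecidability of the Skolem problem and of root location for
one-parameter families of linear recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a semialgebraic set $\Omega\subseteq\C$. The parametric Skolem problem
asks whether some term of a given linear recurrence sequence of univariate
polynomials has a zero in $\Omega$. We show that it is undecidable, already
for one fixed simple recurrence relation, unless $\Omega$ is finite or
cofinite. In these two cases it reduces to the classical Skolem problem,
whose decidability has recently been announced. In particular, the Skolem
problem with one real parameter is undecidable. We also show that no
algorithm decides whether all terms of a linear recurrence sequence of
integer polynomials are real-rooted, or whether they are all stable.
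\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Consider a sequence of polynomials $F_n\in\Qb[X]$ defined by a relation
\begin{equation}
\label{eq:LRS}
F_{n+k}=A_{k-1}F_{n+k-1}+\ldots+A_0F_n,\qquad n\ge0,
\end{equation}
with $A_0,\ldots,A_{k-1}\in\Qb[X]$, and by its initial values
$F_0,\ldots,F_{k-1}$. The relation is {\it simple\/} if its characteristic
roots, taken in an algebraic closure of $\Qb(X)$, are distinct and nonzero.
It is {\it non-degenerate\/} if no ratio of two distinct roots is a root of
unity. See~\cite{EvdPSW} for the general theory.

Each $\alpha\in\C$ gives a numerical recurrence sequence
$(F_n(\alpha))_{n\ge0}$. The {\it Skolem problem\/} asks whether such a
sequence has a zero term. Its decidability over $\Z$, or equivalently over
$\Qb$, was open for decades. Proofs of decidability have now been given in
preprints of Baccetti~\cite[Theorem~1.1]{Bac} and of Jian and
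He~\cite[Corollary~1.2]{JH}, both building on work of OpenAI, see~\cite{OAI}.
It is thus natural to ask whether a whole family can be treated at once.
For a set $\Omega\subseteq\C$ we consider the following problem.

\medskip
\noindent
$\Sk(\Omega)$: {\it given the relation~\eqref{eq:LRS} and the initial
values, decide whether $F_n(\alpha)=0$ for some $n\ge0$ and some
$\alpha\in\Omega$.}
\medskip

The known results on families are encouraging. For power sums
\begin{equation}
\label{eq:PS}
F_n=a_1f_1^n+\ldots+a_kf_k^n,\qquad a_j,f_j\in\Qb(X),
\end{equation}
with pairwise non-proportional $f_j$, Amoroso, Masser and
Zannier~\cite{AMZ} showed that the zeros of the nonzero terms $F_n$ have
bounded height. Ostafe and Shparlinski~\cite[Theorem~2.1]{OS} initiated the
study of the Skolem problem for these families. Under a condition on
triples of roots, they proved for all but finitely many non-degenerate
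specialisations that $F_n(\alpha)=0$ implies $n\le\exp(CD_\alpha^4)$, where
$D_\alpha$ is the degree of the Galois closure of $\Q(\alpha)$. Baier et
al.~\cite{Baier} proved that the related orbit problem, which asks whether
$M(\alpha)^nu(\alpha)=v(\alpha)$ for some $n$ and $\alpha$, is decidable for
matrices and vectors depending on one real parameter.

The problem $\Sk(\Omega)$ is also the problem of locating the roots of
recursively defined polynomials. For $\Omega=\C\setminus\R$ it amounts to
deciding whether all $F_n$ are real-rooted, and for a half-plane, whether
they are all stable. The limit points of the roots are described by the
theorem of Beraha, Kahane and Weiss~\cite{BKW}. Real-rootedness of every
term is known for many particular recurrences, see for example~\cite{FT},
while Fisk~\cite[Chapter~16]{Fisk} points out the lack of a general method
of proving it from the recurrence.

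Here we show that no such general method exists. In fact, $\Sk(\Omega)$ is
undecidable for every semialgebraic set $\Omega$ which is neither finite
nor cofinite.

Earlier undecidability results on linear recurrences use more freedom than
one index and one parameter. They involve many independent
indices~\cite{DM}, signs of coefficients of polynomials in several
variables~\cite{CGKN}, or full first-order theories~\cite{KNO}. The closest
predecessors of our argument are the theorems of Richardson~\cite{Ric},
Wang~\cite{Wang} and Laczkovich~\cite{Lac} on real zeros of elementary
functions. From them we take the idea of reducing Hilbert's tenth problem
to an inequality in which sines detect integers. They pack many unknowns
into one variable by means of nested sines, which are not available in a
recurrence sequence. We instead read the unknowns from the digits of
$n/2\pi$ in a base determined by the parameter. We then use Chebyshev
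polynomials to turn the sign of a polynomial into information about all
the complex roots of another one, and an algebraic correspondence to carry
these roots to the boundary of $\Omega$.

\section{Main Results}

\subsection{Skolem problem on semialgebraic sets}
We call $\Omega\subseteq\C$ {\it semialgebraic\/} if it is a finite Boolean
combination of sets of the form $\{z:~p(\Re z,\Im z)>0\}$, where $p$ is a
polynomial over $\Ra=\Qb\cap\R$. The set $\Omega$ is always fixed and is not
a part of the input.

Throughout, $\cH\subseteq\N$ is the set of codes of the Turing machines
which halt on the empty input.

\begin{theorem}
\label{thm:main}
Let $\Omega\subseteq\C$ be a semialgebraic set which is neither finite nor
cofinite. Then $\Sk(\Omega)$ is undecidable.

More precisely, there are a simple non-degenerate relation~\eqref{eq:LRS},
depending only on $\Omega$, and an algorithm which computes from $a\in\N$
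initial values $F_0,\ldots,F_{k-1}\in\Qb[X]$, such that all $F_n$ are
nonzero polynomials and the set
$$
\{\alpha\in\Omega:~F_n(\alpha)=0\text{ for some }n\ge0\}
$$
is empty if $a\notin\cH$ and is infinite if $a\in\cH$.
\end{theorem}

For the remaining sets the parameter adds no difficulty, and here the
relation~\eqref{eq:LRS} may be arbitrary.

\begin{theorem}
\label{thm:dec}
Let $\Omega\subseteq\C$ be a finite or cofinite semialgebraic set. Then
$\Sk(\Omega)$ is Turing reducible to the Skolem problem for integer linear
recurrence sequences.
\end{theorem}

Together with the decidability of the latter problem~\cite{Bac,JH}, this
gives a complete classification.

\begin{cor}
\label{cor:dich}
For a semialgebraic set $\Omega\subseteq\C$, the problem $\Sk(\Omega)$ is
decidable if and only if $\Omega$ is finite or cofinite.
\end{cor}

\begin{remark}
The ``if'' part of Corollary~\ref{cor:dich} is the only statement of this
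paper which depends on the preprints~\cite{Bac,JH}.
\end{remark}

\subsection{Power sums with one real parameter}
The characteristic roots in Theorem~\ref{thm:main} are algebraic functions.
For a real parameter, undecidability already occurs for the families
studied in~\cite{OS}.

\begin{theorem}
\label{thm:real}
There are pairwise non-proportional nonzero polynomials
$f_1,\ldots,f_k\in\Q(\ii)[X]$ such that
\begin{equation}
\label{eq:triple}
\#\{z\in\C:~|f_i(z)|=|f_j(z)|=|f_l(z)|\}<\infty,\qquad 1\le i<j<l\le k,
\end{equation}
and an algorithm which computes from $a\in\N$ polynomials
$a_1,\ldots,a_k\in\Q(\ii)[X]$, such that the power sums~\eqref{eq:PS} lie in
$\Q[X]$ and have the following properties.
\begin{itemize}
\item[(i)] If $a\notin\cH$, then $F_n(\alpha)>0$ for all $n\ge0$ and
$\alpha\in\R$.
\item[(ii)] If $a\in\cH$, then infinitely many $F_n$ change sign on $\R$.
\end{itemize}
\end{theorem}

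\begin{remark}
Quotients of finite Blaschke products are unimodular on the unit circle.
Hence~\eqref{eq:triple} implies that the pairs $(f_j/f_i,f_l/f_i)$ are
non-exceptional in the sense of~\cite{OS}. So, after omitting the terms
with $a_j=0$, our families satisfy all hypotheses
of~\cite[Theorem~2.1]{OS}. Passing to companion matrices, we also see that
the one-parameter orbit problem of~\cite{Baier} becomes undecidable if the
target point is replaced by a hyperplane.
\end{remark}

\subsection{Real-rootedness and stability}
For the classical regions we can work over the integers.

\begin{theorem}
\label{thm:roots}
For each of the following properties there is a simple
relation~\eqref{eq:LRS} over $\Z[X]$ for which no algorithm decides, given
$F_0,\ldots,F_{k-1}\in\Z[X]$, whether every $F_n$ has this property:
\begin{itemize}
\item[(i)] all roots are real;
\item[(ii)] no root is real;
\item[(iii)] all roots lie on the unit circle;
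\item[(iv)] all roots have negative real part;
\item[(v)] all roots lie in the open unit disc.
\end{itemize}
\end{theorem}

In particular, in each case the first index $n$ at which the property
fails admits no computable bound in terms of the initial values.

\section{Preliminaries}

We write $I=[-1,1]$. For $f\in\C[X]$ we denote by $\bar f$ the polynomial
with the complex conjugate coefficients.

\subsection{Diophantine sets}
We use the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}
in the following form. It is obtained from the usual one by writing each
unknown as a sum of four squares and homogenising.

\begin{lemma}
\label{lem:DPRM}
There are integers $s,D\ge1$ and an algorithm which computes from $a\in\N$
a form $P_a\in\Z[Z_0,\ldots,Z_s]$ of degree $D$ such that $a\in\cH$ if and
only if $P_a(1,z_1,\ldots,z_s)=0$ for some $z_1,\ldots,z_s\in\Z$.
\end{lemma}

\subsection{Linear recurrence sequences of polynomials}
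Our first lemma is a version of Fatou's lemma.

\begin{lemma}
\label{lem:Fatou}
Let $\K$ be $\Q$ or $\Qb$, and let $\Lambda$ be a finite set of nonzero
elements of an algebraic closure of $\K(X)$. There is a simple
relation~\eqref{eq:LRS} over $\K[X]$, with roots in $\Lambda$, which holds
for every sequence in $\K[X]$ of the form
$F_n=\sum_{\lambda\in\Lambda}c_\lambda\lambda^n$ with $c_\lambda$ in this
closure.
\end{lemma}

\begin{proof}
These sequences form a $\K[X]$-module. They are determined by their first
$\#\Lambda$ terms, so this module is free of finite rank, and the shift
acts on it by a matrix over $\K[X]$. The minimal polynomial of this matrix
divides $\prod_{\lambda\in\Lambda}(Z-\lambda)$, and it has coefficients in
$\K[X]$ by Gauss's lemma.
\end{proof}

The Skolem--Mahler--Lech theorem~\cite[Theorem~2.1]{EvdPSW} shows that a
non-degenerate recurrence sequence over $\Qb$ is either identically zero
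or has finitely many zero terms. The following consequence is of a known
type, compare~\cite{Gar}.

\begin{lemma}
\label{lem:order}
Let nonzero polynomials $F_n$ satisfy~\eqref{eq:LRS}, and let
$\beta\in\Qb$. There is $h\ge1$ such that on each residue class modulo $h$,
the order of vanishing $\ord_\beta F_n$ is an affine function of $n$ for
all large $n$.
\end{lemma}

\begin{proof}
We may assume that $\beta=0$. For $n\ge k$ write
$F_n=\sum_jp_j(n)\lambda_j^n$, where the nonzero $\lambda_j$ and the
coefficients of the polynomials $p_j$ are Puiseux series over $\Qb$. Let
$c_jX^{v_j}$ be the leading term of $\lambda_j$. Choose $h$ so that
$(c_i/c_j)^h=1$ whenever $c_i/c_j$ is a root of unity. Fix $r\ge k$.
Collecting the terms with the same $v_j$, we obtain a finite sum
$$
F_{r+hl}=\sum_vX^{vhl}R_v(l),\qquad R_v(l)=\sum_w\rho_{v,w}(l)X^w,
$$
where $w$ runs through an increasing arithmetic progression of rational
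numbers independent of $l$. Each $\rho_{v,w}(l)$ is a combination of the
powers $c_j^{hl}$ with coefficients polynomial in $l$. So it is either
identically zero or nonzero for all large $l$. Hence each $R_v(l)$ is
either identically zero or has constant order for large $l$. The least $v$
of the second kind determines $\ord_0F_{r+hl}$ for large $l$.
\end{proof}

\subsection{Perturbations of Chebyshev polynomials}
Let $T_d$ be the polynomial with $T_d(\cos\vartheta)=\cos d\vartheta$. For
even $d$, all zeros of $T_d+1$ are real and double. The sign of a small
perturbation determines whether they split along the real line or across it.

\begin{lemma}
\label{lem:Cheb}
Let $d\ge12$ be a multiple of $4$. Let $\Phi$ be a real polynomial with
$\deg\Phi<d$ and $|\Phi|\le1/8$ on $I$, and put $G^\pm=T_d+1\pm\Phi$.
\begin{itemize}
\item[(i)] All zeros $\xi$ of $G^\pm$ satisfy $0<|\xi|<2$.
\item[(ii)] If $\Phi>0$ on $I$, then $G^+$ has no real zeros and $G^-$ has
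only real zeros.
\item[(iii)] Let $t_0\in[-1/2,1/2]$ and $\delta>0$, and suppose that
$\Phi\le-\delta$ on $[t_0-6/d,t_0+6/d]$. Then the disc $|\xi-t_0|\le6/d$
contains a real zero of $G^+$, and a zero of $G^-$ with
$\Im\xi\ge\delta/(8d)$.
\end{itemize}
\end{lemma}

\begin{proof}
The maximum principle, applied to the polynomial $z^d\Phi((z+z^{-1})/2)$ in
the unit disc, gives Bernstein's inequality
\begin{equation}
\label{eq:Bern}
|\Phi(\cos\vartheta)|\le\tfrac18e^{d|\Im\vartheta|},\qquad\vartheta\in\C.
\end{equation}

(i) If $y=d|\Im\vartheta|\ge2$, then
$|G^\pm(\cos\vartheta)|\ge\sinh y-1-e^y/8>0$. So every zero satisfies
$|\xi|\le\cosh(2/d)<2$. Moreover, $G^\pm(0)=2\pm\Phi(0)\ne0$.

(ii) On $I$ we have $G^+\ge\Phi>0$. At the points $\pm\cosh y$ with $y>0$ we
have $T_d=\cosh dy>|\Phi|$ by~\eqref{eq:Bern}, so again $G^+>0$. The
polynomial $G^-$ has degree $d$ and alternates in sign at the $d+1$ points
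$\cos(j\pi/d)$, $0\le j\le d$.

(iii) Let $\vartheta_0$ be an odd multiple of $\pi/d$ within $\pi/d$ of
$\arccos t_0$, and put $\xi(w)=\cos(\vartheta_0+w/d)$. Then
$|\xi(w)-t_0|\le6/d$ for $|w|\le1$, and
$$
H^\pm(w)=G^\pm(\xi(w))=1-\cos w\pm\Phi(\xi(w)).
$$
Since $H^+(0)<0<H^+(1)$, we obtain the required zero of $G^+$.

On $|w|=1$ we have $|1-\cos w|\ge2-\cosh1>e/8$. By~\eqref{eq:Bern} and
Rouch\'e's theorem, $H^-$ has a zero $w_0$ with $|w_0|<1$. For $|w|\le2$ we
have $|H^-(w)|\le\cosh2-1+e^2/8<4$, so by Cauchy's inequality the derivative
of $H^-$ is bounded by $4$ on the unit disc. As $H^-(\Re w_0)\ge\delta$, we
get $|\Im w_0|\ge\delta/4$. The number $\vartheta_0+\Re w_0/d$ lies in
$[\pi/6,5\pi/6]$, and therefore
$$
|\Im\xi(w_0)|=\sin(\vartheta_0+\Re w_0/d)\,\sinh(|\Im w_0|/d)
\ge\frac{\delta}{8d}.
$$
Either $\xi(w_0)$ or its conjugate is the required zero of $G^-$.
\end{proof}

\subsection{Boundaries of semialgebraic sets}
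\label{sec:bound}
In this subsection $\Omega$ is a semialgebraic set which is neither finite
nor cofinite. We identify $\C$ with $\R^2$ and write $p(z)$ for
$p(\Re z,\Im z)$.

\begin{lemma}
\label{lem:local}
There are an irreducible polynomial $p$ over $\Ra$, a nonsingular point
$\alpha_0\in\Qb$ of the curve $p=0$ and an open neighbourhood $\cU$ of
$\alpha_0$ such that each of the sets
$$
\cU^0=\{z\in\cU:~p(z)=0\},\qquad \cU^\pm=\{z\in\cU:~\pm p(z)>0\}
$$
is either contained in $\Omega$ or disjoint from $\Omega$, and both
possibilities occur.
\end{lemma}

\begin{proof}
Membership in $\Omega$ depends only on the signs of finitely many pairwise
non-proportional irreducible polynomials $p_j$ over $\Ra$. The boundary
$\partial\Omega$ lies in the union of the curves $p_j=0$. It is infinite,
since otherwise $\C\setminus\partial\Omega$ is connected and $\Omega$ is
finite or cofinite. Only finitely many points lie on two of these curves
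or are singular on one of them. So some point of $\partial\Omega$ lies on
exactly one curve $p=0$ and is nonsingular on it. By the Tarski--Seidenberg
principle~\cite{BCR} there is such a point $\alpha_0$ with algebraic
coordinates. We take $\cU$ so small that the other $p_j$ have constant sign
on it.
\end{proof}

We fix $p$, $\alpha_0$ and $\cU$. A {\it correspondence\/} is an irreducible
polynomial $Q\in\Qb[X,Y]$ of positive degree in each variable. We write
$$
\cZ_Q(\xi)=\{\alpha\in\C:~Q(\alpha,\xi)=0\}.
$$
The curve $p=0$ need not be rational. The next lemma replaces a rational
parametrisation by a correspondence all of whose branches stay near
$\alpha_0$.

\begin{lemma}
\label{lem:corr}
There is a correspondence $Q$ such that for $|\xi|<2$ the set $\cZ_Q(\xi)$
is nonempty, lies in $\cU^0$ if $\xi\in\R$, and lies in $\cU^+\cup\cU^-$ if
$\xi\notin\R$.
\end{lemma}

\begin{proof}
Having a nonsingular real point, the curve $p(u,v)=0$ is geometrically
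irreducible. Let $\cC$ be its smooth projective model over $\Ra$, let $P_0$
be the point above $\alpha_0$, and put $\tau=u+\ii v$. The derivatives of $u$
and $v$ at $P_0$ with respect to a real local parameter are real and not
both zero. So $\tau$ is biholomorphic near $P_0$, and it maps the real
points near $P_0$ onto a neighbourhood of $\alpha_0$ in $\cU^0$. Hence $P_0$
has an open neighbourhood $\cV\subseteq\cC(\C)$ with $\tau(\cV)\subseteq\cU$,
such that a point $P\in\cV$ is real if and only if $\tau(P)\in\cU^0$.

Choose distinct points $P_1,\ldots,P_\ell\in\cV\cap\cC(\Ra)$, with $\ell$
greater than twice the genus of $\cC$. By the Riemann--Roch theorem the
divisor $P_1+\ldots+P_\ell$ has no base points, so it is the divisor of
zeros of some function $\sigma\in\Ra(\cC)$. Since these zeros are simple,
each $P_j$ has an open neighbourhood $\cV_j\subseteq\cV$, stable under
conjugation, on which $\sigma$ is injective. By compactness, after
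multiplying $\sigma$ by a large integer we have $|\sigma|\ge2$ outside
$\cV_1\cup\ldots\cup\cV_\ell$. As $\sigma$ commutes with conjugation,
injectivity shows that a point $P\in\cV_j$ is real if and only if
$\sigma(P)$ is real.

Let $Q$ be the irreducible polynomial with $Q(\tau,\sigma)=0$. Since $\cC$
is projective, every point of the curve $Q=0$ has the form
$(\tau(P),\sigma(P))$. Thus $\cZ_Q(\xi)=\tau(\sigma^{-1}(\xi))$ for
$|\xi|<2$, and the result follows.
\end{proof}

To distinguish the two sides of the curve, we use an arc which touches it
from one side to a high order.

\begin{lemma}
\label{lem:tangent}
For every even $\mu\ge2$ there is a non-constant $\varphi\in\Qb[Y]$ such
that for $0<|\xi|<2$ we have $\varphi(\xi)\in\cU^-$ if $\xi\in\R$, and
$\varphi(\xi)\in\cU^+$ if $\Im\xi\ge2|\xi|^\mu$.
\end{lemma}

\begin{proof}
The implicit function theorem gives a convergent power series $\psi$ over
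$\Qb$, with $\psi(0)=\alpha_0$ and $\psi'(0)\ne0$, which maps small real
numbers to $\cU^0$. The real analytic function $p(\psi(\xi))$ vanishes for
real $\xi$ and has nonzero gradient at $0$. So it equals $w(\xi)\Im\xi$ with
$w$ continuous and $w(0)\ne0$. Replacing $\psi(Y)$ by $\psi(-Y)$ if
necessary, we have $w(0)>0$. Let $\varphi_0$ be the Taylor polynomial of
order $\mu$ of $\psi(Y-\ii Y^\mu)$. Then
$$
p(\varphi_0(\xi))=w(\xi-\ii\xi^\mu)\left(\Im\xi-\Re\xi^\mu\right)
+O\left(|\xi|^{\mu+1}\right).
$$
For small $\xi\ne0$ this is negative if $\xi$ is real and positive if
$\Im\xi\ge2|\xi|^\mu$. Both conditions on $\xi$ are preserved under
multiplication by $\varepsilon\in(0,1)$. So we take
$\varphi(Y)=\varphi_0(\varepsilon Y)$ with a small rational $\varepsilon>0$.
\end{proof}

\section{Encoding Diophantine Equations in Power Sums}

\subsection{The test function}
With $s$ and $D$ as in Lemma~\ref{lem:DPRM}, put
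$$
q=2D,\qquad r=s+3,\qquad L=r+s+1=2s+4.
$$
We define polynomials, independent of $a$, by
$$
g=1-X^{6Lq},\qquad u_j=1+\ii X^{q(6L-j)}-X^{2q(6L-j)},\quad 0\le j\le L.
$$
For an integer $n\ge0$ and a real $t$ with $0<|t|\le1$ we write
$$
x=1/|t|,\qquad N=t^{-q}=x^q,\qquad\omega=nN^{-6L}.
$$
For $0\le y\le1$ we have $|1+\ii y-y^2|^2=1-y^2+y^4\le1$ and
$|1+\ii y-y^2-e^{\ii y}|\le2y^2$, and also $0\le e^{-y}-(1-y)\le y^2$. Since
$|z^n-w^n|\le n|z-w|$ in the closed unit disc, it follows that
\begin{equation}
\label{eq:approx}
\left|u_j(t)^n-e^{\ii\omega N^j}\right|\le2\omega N^{-4L},\qquad
0\le e^{-\omega}-g(t)^n\le\omega N^{-6L}.
\end{equation}
Now put
$$
S_j=\frac{u_j(t)^n-\bar u_j(t)^n}{2\ii},\qquad
E_j=\left(u_j(t)^n-1\right)\left(\bar u_j(t)^n-1\right),
$$
so that $S_j=\Im u_j(t)^n$ and $E_j=|u_j(t)^n-1|^2$. Let $\|P_a\|$ be the
sum of the absolute values of the coefficients of $P_a$, and let
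$B=C(1+\|P_a\|)$, where $C$ is a large integer depending only on $s$ and
$D$. We define
\begin{equation}
\label{eq:Psi}
\begin{split}
\Psi_n(t)={}&(Bt)^2+\left(2000g(t)^n-4\right)^2\\
&+N^{2r-2}(E_0+E_1)+N^{2L}(NS_0-S_1)^2\\
&+t^2N^2\sum_{j=r}^LE_j+(NS_r-6)^2+P_a(NS_r,\ldots,NS_{r+s})^2.
\end{split}
\end{equation}
All seven terms are nonnegative. When they are small, the first line makes
$N$ large and keeps $\omega$ near $2\pi$. The second line makes $N$ very
close to an integer. The third line says that $s+1$ consecutive digits of
$\omega/2\pi$ in base $N$ are small, that the first of them is $1$, and that
they form a zero of $P_a$. The next two lemmas make this precise.

\subsection{From small values to solutions}

\begin{lemma}
\label{lem:sound}
Let $C$ be large enough in terms of $s$ and $D$. If $\Psi_n(t)\le1$ for some
$n\ge0$ and $0<|t|\le1$, then $a\in\cH$.
\end{lemma}

\begin{proof}
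The implied constants in this proof depend only on $s$ and $D$. Each term
of~\eqref{eq:Psi} is at most $1$. The first gives $N\ge x\ge B\ge C$. The
second gives $3/2000\le g(t)^n\le5/2000$. By~\eqref{eq:approx} we obtain
first $\omega<7$, and then $\omega>5$. Write
$$
\omega N^j=2\pi m_j+\varepsilon_j,\qquad m_j\in\Z,\quad
|\varepsilon_j|\le\pi,\qquad 0\le j\le L.
$$
Then $m_0=1$, $m_j=O(N^j)$ and
\begin{equation}
\label{eq:ident}
2\pi(m_{j+1}-Nm_j)=N\varepsilon_j-\varepsilon_{j+1},\qquad 0\le j<L.
\end{equation}
From~\eqref{eq:approx} we have
$$
\varepsilon_j=O\left(E_j^{1/2}+N^{-4L}\right),\qquad
S_j=\varepsilon_j+O\left(|\varepsilon_j|^3+N^{-4L}\right).
$$
So the third and the fifth terms of~\eqref{eq:Psi} give
$$
\varepsilon_0,\varepsilon_1=O\left(N^{1-r}\right),\qquad
\varepsilon_j=O(x/N),\quad r\le j\le L.
$$
We use~\eqref{eq:ident} with $j=0$, the fourth term of~\eqref{eq:Psi} and
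the inequality $3r-4\ge L$ to derive
\begin{equation}
\label{eq:base}
2\pi(m_1-N)=NS_0-S_1+O\left(N^{4-3r}+N^{1-4L}\right)=O\left(N^{-L}\right).
\end{equation}

For $0\le i\le s$ put $j=r+i\le L-1$ and define the integer
$z_i=m_{j+1}-m_1m_j$. By~\eqref{eq:ident} and~\eqref{eq:base},
$$
2\pi z_i=N\varepsilon_j-\varepsilon_{j+1}+2\pi m_j(N-m_1)
=N\varepsilon_j+O(x/N).
$$
Since $x^2\le N$, we have $N|\varepsilon_j|^3=O(x/N)$. Therefore
\begin{equation}
\label{eq:digits}
NS_{r+i}=2\pi z_i+O(x/N),\qquad z_i=O(x).
\end{equation}
Here $x/N\le1/C$, so the sixth term of~\eqref{eq:Psi} forces $z_0=1$.
Finally, $P_a$ is homogeneous of degree $D$, so~\eqref{eq:digits} yields
$$
(2\pi)^DP_a(z_0,\ldots,z_s)=P_a(NS_r,\ldots,NS_{r+s})
+O\left(\|P_a\|x^D/N\right).
$$
The first summand is at most $1$ in absolute value. The error is $O(1/C)$,
because $x^D/N=x^{-D}\le1/B$. Hence the integer $P_a(1,z_1,\ldots,z_s)$ has
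absolute value less than $1$, and so it vanishes.
\end{proof}

From now on $C$ is fixed as in Lemma~\ref{lem:sound}.

\subsection{From solutions to small values}

\begin{lemma}
\label{lem:compl}
Let $a\in\cH$ and $h\ge1$. For every large integer $M$ there is a multiple
$n$ of $h$ with $6M^{6L}\le n\le7M^{6L}$ such that $\Psi_n(t)\le1/2$
whenever $|t-M^{-1/q}|\le M^{-3L}$.
\end{lemma}

\begin{proof}
Let $P_a(z_0,\ldots,z_s)=0$ with $z_i\in\Z$ and $z_0=1$. The implied
constants may now depend on $a$, $h$ and this solution. Put
$$
\omega^*=2\pi\left(1+\sum_{i=0}^sz_iM^{-r-i-1}\right)
$$
and let $n$ be a multiple of $h$ with $|n-\omega^*M^{6L}|\le h$. For $t$ in
the given interval we have $N/M=1+O(M^{1-3L})$, and hence
$$
\omega N^j=nN^{j-6L}=\omega^*M^j+O\left(M^{1-2L}\right),\qquad 0\le j\le L.
$$
Removing the nonnegative powers of $M$ from $\omega^*M^j$ changes it by a
multiple of $2\pi$. So by~\eqref{eq:approx},
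$$
u_j(t)^n=e^{\ii\eta_j}+O\left(M^{1-2L}\right),\qquad
\eta_j=2\pi\sum_{\substack{0\le i\le s\\ r+i\ge j}}z_iM^{j-r-i-1}.
$$
Here $\eta_1=M\eta_0=O(M^{-r})$, $\eta_{r+i}=2\pi z_i/M+O(M^{-2})$ for
$0\le i\le s$, and $\eta_L=0$. Consequently,
\begin{gather*}
E_0+E_1=O\left(M^{-2r}\right),\qquad
E_j=O\left(M^{-2}\right)\quad(r\le j\le L),\\
NS_0-S_1=O\left(M^{-3r}+M^{2-2L}\right)=O\left(M^{-L-1}\right),\\
NS_{r+i}=2\pi z_i+O\left(M^{-1}\right)\quad(0\le i\le s).
\end{gather*}
Moreover, $t\to0$ and $g(t)^n\to e^{-2\pi}$ as $M\to\infty$. Thus all terms
of~\eqref{eq:Psi} except the second and the sixth tend to $0$, and
$$
\Psi_n(t)\to\left(2000e^{-2\pi}-4\right)^2+(2\pi-6)^2<0.16
$$
uniformly in $t$.
\end{proof}

\subsection{Signs and zeros}
We first restate the above in terms of polynomials.

\begin{prop}
\label{prop:sign}
There are positive integers $\kappa$ and $\nu$, with $12\mid\nu$, and a
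conjugation-stable set of distinct polynomials
$g_1,\ldots,g_R\in\Q(\ii)[X^2]$ of degree less than $\nu$, with $g_j(0)=1$
and $|g_j|\le1$ on $I$, which have the following property. From $a\in\N$
one can compute $b_1,\ldots,b_R\in\Q(\ii)[X^2]$ of degree less than $\nu$,
with $|b_1|+\ldots+|b_R|\le1/8$ on $I$, such that the polynomials
$$
\Phi_n=b_1g_1^n+\ldots+b_Rg_R^n,\qquad n\ge0,
$$
lie in $\Q[X^2]$, are positive at $0$, and satisfy:
\begin{itemize}
\item[(i)] if $a\notin\cH$, then $\Phi_n>0$ on $I$ for all $n$;
\item[(ii)] if $a\in\cH$, then for every $h\ge1$ there are infinitely many
multiples $n$ of $h$ for which there is $t_n>0$ with
$t_n^{-1}\le n\le t_n^{-\kappa}$ and
$$
\Phi_n(t)\le-t_n^\kappa\qquad\text{for}\quad|t-t_n|\le1/n.
$$
\end{itemize}
\end{prop}

\begin{proof}
The expression~\eqref{eq:Psi} is a polynomial of degree at most $2D$ in
$g(t)^n$, $u_j(t)^n$ and $\bar u_j(t)^n$. Its coefficients are even Laurent
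polynomials in $t$ over $\Q(\ii)$, independent of $n$, with exponents in
$(-K,2]$, where $K=2q(L+D+1)$. Put
$$
\Phi_n=c\left(X^K(\Psi_n(X)-1)+(1-X^2)^n\right),
$$
with a rational $c>0$. Then $\Phi_n\in\Q[X^2]$ and $\Phi_n(0)=c$. We let the
$g_j$ be $1-X^2$ and the products of at most $2D$ factors from among $g$,
$u_j$, $\bar u_j$. We compute $c$, depending on $a$, so that the bound on
the $b_j$ holds. The degrees are bounded independently of $a$, which gives
$\nu$.

Part~(i) follows from Lemma~\ref{lem:sound}. For~(ii), take $M$ and $n$ as
in Lemma~\ref{lem:compl} and put $t_n=M^{-1/q}$. Then
$6t_n^{-6Lq}\le n\le7t_n^{-6Lq}$. For large $M$ and $|t-t_n|\le1/n$ we have
$$
\Phi_n(t)\le c\left(-t^K/2+e^{-nt^2}\right)\le-ct_n^K/4.
$$
So any integer $\kappa>\max\{K,6Lq\}$ is suitable.
\end{proof}

We now put $\mu=2\kappa+2$ and define
\begin{equation}
\label{eq:G}
G_n^\pm(Y)=T_{\nu(n+1)}(Y)+1\pm\Phi_n(Y)\in\Q[Y^2].
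\end{equation}
If $\varrho+\varrho^{-1}=2Y$, then $2T_d(Y)=\varrho^d+\varrho^{-d}$. So
$G_n^\pm$ is a power sum whose roots $\varrho^{\pm\nu}$, $1$, $g_j(Y)$ do not
depend on $a$.

\begin{prop}
\label{prop:zeros}
All zeros $\xi$ of the polynomials $G_n^\pm$ satisfy $0<|\xi|<2$.
\begin{itemize}
\item[(i)] If $a\notin\cH$, then no $G_n^+$ has a real zero, and every
$G_n^-$ has only real zeros.
\item[(ii)] If $a\in\cH$, then for every $h\ge1$ the polynomials $G_{hn}^+$,
$n\ge0$, have together infinitely many distinct real zeros, and the
polynomials $G_{hn}^-$, $n\ge0$, have together infinitely many distinct
zeros with $\Im\xi\ge2|\xi|^\mu$.
\end{itemize}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:Cheb} with $d=\nu(n+1)$. This gives the first
assertion and~(i). For~(ii), take $n$ and $t_n$ from
Proposition~\ref{prop:sign}. We have $t_n\to0$ and $6/d\le1/n\le t_n$. So
for large $n$, Lemma~\ref{lem:Cheb}(iii) with $\delta=t_n^\kappa$ gives a
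real zero of $G_n^+$ and a zero $\xi$ of $G_n^-$, both of modulus at most
$2t_n$, with
$$
\Im\xi\ge\frac{t_n^\kappa}{8\nu(n+1)}\ge\frac{t_n^{2\kappa}}{16\nu}
\ge2(2t_n)^\mu\ge2|\xi|^\mu.
$$
These zeros are nonzero and tend to $0$, so infinitely many of them are
distinct.
\end{proof}

\section{Proofs of Results on the Skolem Problem}

\subsection{Proof of Theorem~\ref{thm:main}}
We use the notation of Section~\ref{sec:bound} and choose a sequence $G_n$
and a correspondence $Q$ as follows.
\begin{itemize}
\item If $\cU^+$ and $\cU^-$ are both disjoint from $\Omega$, then
$\cU^0\subseteq\Omega$. We take $G_n=G_n^+$ and $Q$ from
Lemma~\ref{lem:corr}.
\item If $\cU^+$ and $\cU^-$ are both contained in $\Omega$, then $\cU^0$ is
disjoint from $\Omega$. We take $G_n=G_n^-$ and $Q$ from
Lemma~\ref{lem:corr}.
\item Otherwise, changing the sign of $p$ if necessary, we have
$\cU^+\subseteq\Omega$ and $\cU^-\cap\Omega=\emptyset$. We take $G_n=G_n^-$
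and $Q=X-\varphi(Y)$, with $\varphi$ from Lemma~\ref{lem:tangent}.
\end{itemize}
In each case Proposition~\ref{prop:zeros} shows the following. If
$a\notin\cH$, then $\cZ_Q(\xi)$ is disjoint from $\Omega$ for every zero
$\xi$ of every $G_n$. If $a\in\cH$, then for every $h\ge1$ the set
$\cZ_Q(\xi)$ meets $\Omega$ for infinitely many zeros $\xi$ of the
polynomials $G_{hn}$.

Write $Q=Q_0(X)(Y-y_1)\cdots(Y-y_\ell)$ over an algebraic closure of
$\Qb(X)$; the $y_j$ are non-constant. The resultant
$W_n=\Res_Y(Q,G_n)\in\Qb[X]$ can be computed from $a$ and $n$, and it has
the two expressions
\begin{equation}
\label{eq:res}
W_n=Q_0^{\nu(n+1)}\prod_{j=1}^\ell G_n(y_j)
=\gamma_n\prod_{G_n(\xi)=0}Q(X,\xi),
\end{equation}
where $\gamma_n\in\Q^*$ and the zeros $\xi$ are counted with multiplicity.

By the first expression, $W_n$ is a power sum whose roots lie in a finite
set $\Lambda$ of nonzero algebraic functions, independent of $a$. Choose $h$
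such that $\lambda_1^h=\lambda_2^h$ whenever $\lambda_1,\lambda_2\in\Lambda$
and $\lambda_1/\lambda_2$ is a root of unity. Put $F_n=W_{hn}$. By
Lemma~\ref{lem:Fatou}, the sequences $(F_n)$ obtained from all $a\in\N$
satisfy one simple non-degenerate relation~\eqref{eq:LRS}.

By the second expression, $F_n$ is nonzero and its zero set is the union
of the sets $\cZ_Q(\xi)$ over the zeros $\xi$ of $G_{hn}$. Each $\alpha$
belongs to $\cZ_Q(\xi)$ for only finitely many $\xi$. So the $F_n$ have no
zeros in $\Omega$ if $a\notin\cH$, and together have infinitely many if
$a\in\cH$. Since $\cH$ is undecidable, this completes the proof.

\subsection{Proof of Theorem~\ref{thm:dec}}
The Skolem problem over $\Qb$ reduces to the one over $\Z$, by multiplying
the conjugate sequences and clearing denominators. A finite semialgebraic
set consists of algebraic numbers, which settles the case of finite
$\Omega$.

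Let $\Omega=\C\setminus\Sigma$ with a finite set $\Sigma\subseteq\Qb$. We run
two searches in parallel. The first computes $F_0,F_1,\ldots$ and stops
when it finds a term with a zero in $\Omega$. The second looks for integers
$n_0\ge0$, $h\ge1$ and, for $n_0\le j<n_0+h$, monic polynomials $w_j$ with
all roots in $\Sigma$, such that $F_j\ne0$ and
\begin{equation}
\label{eq:const}
v_{j,l}=\frac{F_{j+hl}}{F_jw_j^l}\in\Qb\qquad\text{for all }l\ge0.
\end{equation}
This condition can be tested. Indeed, we can compute a monic polynomial
$\chi$ of degree $k$ over $\Qb(X)$ which, as a polynomial in the shift,
annihilates $(v_{j,l})_{l\ge0}$. Then $\chi^2$ annihilates the sequence of
derivatives $(dv_{j,l}/dX)_{l\ge0}$, so it is enough to
check~\eqref{eq:const} for $l<2k$.

If the first search never stops, then all $F_n$ are nonzero and have all
their roots in $\Sigma$. Applying Lemma~\ref{lem:order} to each
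$\beta\in\Sigma$, we find $n_0$ and $h$ such that each
$\ord_\beta F_{j+hl}$ with $j\ge n_0$ is an affine function of $l\ge0$. Its
slope is a nonnegative integer, which we take as the multiplicity of
$\beta$ in $w_j$. So the second search stops.

Suppose that the second search has stopped. Specialising $X$ in $\chi$, we
obtain a recurrence relation over $\Qb$ for each sequence
$(v_{j,l})_{l\ge0}$. Some $F_n$ has a zero in $\Omega$ if and only if this
happens for some $n<n_0+h$, or one of these $h$ sequences has a zero term.
This takes $h$ instances of the Skolem problem over $\Qb$.

\subsection{Proof of Theorem~\ref{thm:real}}
We perturb the roots $g_j$ of Proposition~\ref{prop:sign} so as to
obtain~\eqref{eq:triple}.

Let $\Gamma\subsetneq\C$ be a real algebraic set and let $f,w\in\C[X]$ with
$w\ne0$. We claim that for all but finitely many real $c$ the equation
\begin{equation}
\label{eq:generic}
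|w(z)|^2\,|1-cz^{2\kappa}|^2=|f(z)|^2
\end{equation}
has finitely many solutions $z\in\Gamma$. Indeed, if it has infinitely many,
then it holds identically on an infinite irreducible component of $\Gamma$.
At a fixed point $z$ of this component with $zw(z)\ne0$, it is a quadratic
equation for $c$. This proves the claim.

Start with $\cF=\{1,1-X^{2\kappa}\}$ and go through the conjugation classes
$\{g_j,\bar g_j\}$. For each class, add to $\cF$ the polynomials
$g_j(1-cX^{2\kappa})$ and $\bar g_j(1-cX^{2\kappa})$, with one rational
$c\in(0,1)$. All but finitely many $c$ give new polynomials and preserve
the property~\eqref{eq:triple} for $\cF$. For a triple containing two old
polynomials $f$ and $f^*$, this is the claim with $\Gamma=\{|f|=|f^*|\}$.
For a triple containing two new ones, it is the claim with
$\Gamma=\{|g_j|=|\bar g_j|\}$. These sets $\Gamma$ are proper, because
distinct polynomials with constant term $1$ are not proportional.

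Let $c_j$ be the value of $c$ used for $g_j$, and put
$$
\widetilde\Phi_n=\sum_{j=1}^Rb_j\left(g_j(1-c_jX^{2\kappa})\right)^n
+\frac{1-(1-X^{2\kappa})^n}{8}.
$$
Since the $g_j$ are distinct and all $\Phi_n$ are real, conjugation permutes
the pairs $(b_j,g_j)$. Hence $\widetilde\Phi_n\in\Q[X]$. For $t\in I$ we have
$$
0\le1-(1-c_jt^{2\kappa})^n\le1-(1-t^{2\kappa})^n\le nt^{2\kappa},
$$
and the bounds on $|g_j|$ and $|b_j|$ give
$$
\Phi_n(t)\le\widetilde\Phi_n(t)\le\Phi_n(t)+nt^{2\kappa}/4.
$$
If $a\notin\cH$, then $\widetilde\Phi_n>0$ on $I$ for all $n$. If $a\in\cH$,
then for infinitely many $n$ we have
$\widetilde\Phi_n(t_n)\le-3t_n^\kappa/4<0<\widetilde\Phi_n(0)$.

Finally, we put
$$
F_n=(1+X^2)^{(\nu+2\kappa)(n+1)}\,
\widetilde\Phi_n\left(\frac{2X}{1+X^2}\right).
$$
This is a power sum with polynomial coefficients and roots, and the roots
do not depend on $a$. The substitution maps $\R$ onto $I$, which gives~(i)
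and~(ii). It has finite fibres, so it preserves non-proportionality
and~\eqref{eq:triple}.

\section{Proof of Theorem~\ref{thm:roots} on Real-rootedness and Stability}

In each case we give a power sum $F_n\in\Q[X]$, computable from $a$ and with
characteristic roots independent of $a$, all of whose terms have the
required property if and only if $a\notin\cH$. Lemma~\ref{lem:Fatou} then
gives a fixed simple relation over $\Q[X]$. We pass to $\Z[X]$ by replacing
$F_n$ with $c_1c_2^nF_n$, where the positive integer $c_2$ clears the
denominators of the relation, and $c_1$ those of the initial values.

Write $d=\nu(n+1)$. By Proposition~\ref{prop:zeros} we can take $F_n=G_n^-$
for~(i) and $F_n=G_n^+$ for~(ii). For~(iii) we take
$$
F_n=(1+X)^d\,G_n^-\left(\ii\,\frac{1-X}{1+X}\right),
$$
which has rational coefficients since $G_n^-$ is even. Its roots are the
numbers $(\ii-\xi)/(\ii+\xi)$, where $G_n^-(\xi)=0$ and $\xi\ne-\ii$. Such a
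root has modulus $1$ if $\xi$ is real, and modulus less than $1$ if
$\Im\xi>0$.

For~(iv) we take the resultant $W_n$ in~\eqref{eq:res} with $G_n=G_n^-$ and
$Q=X+\ii Y+Y^\mu$. It lies in $\Q(\ii)[X]$. As $G_n^-$ and $Y^\mu$ are even,
it is unchanged when $\ii$ is replaced by $-\ii$, so it lies in $\Q[X]$. Its
roots are the numbers $-\ii\xi-\xi^\mu$, with real part
$\Im\xi-\Re\xi^\mu$. This is negative for real $\xi\ne0$, and positive if
$\xi\ne0$ and $\Im\xi\ge2|\xi|^\mu$.

For~(v) we take $F_n=(X+1)^dW_n\left((X-1)/(X+1)\right)$ with the same
$W_n$. Its roots are the numbers $(1+\alpha)/(1-\alpha)$, where
$W_n(\alpha)=0$ and $\alpha\ne1$, and such a root lies in the open unit disc
exactly when $\Re\alpha<0$. If $a\in\cH$, infinitely many distinct $\alpha$
have $\Re\alpha>0$, so omitting $\alpha=1$ does no harm. This concludes the
proof.

\section{Comments and Further Questions}

The proof of Lemma~\ref{lem:Cheb}(i) shows that the zeros of the
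polynomials~\eqref{eq:G} lie within $O(1/n)$ of $I$, whether or not
$a\in\cH$. So real-rootedness remains undecidable for sequences whose
limiting set of zeros is known to be real. Taking for $a$ a machine which
searches for a contradiction in ZFC, we obtain a linear recurrence sequence
of integer polynomials whose terms are all real-rooted if and only if ZFC
is consistent.

Our results also cover any number of real parameters. If a semialgebraic
set $\Omega\subseteq\R^m$ is infinite, then its projection to some
coordinate contains an interval. A rational affine change of variable
moves $[-2,2]$ into this interval, and the sequence $G_n^+$ shows that the
Skolem problem with parameters in $\Omega$ is undecidable.

The orders of our relations depend on the number of unknowns and the degree
in Lemma~\ref{lem:DPRM}. They are very large, and we have not tried to
reduce them.

\begin{question}
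What is the least order $k$ for which real-rootedness of all terms
of~\eqref{eq:LRS} is undecidable? Is it decidable for $k=3$?
\end{question}

The proof of Theorem~\ref{thm:dec} for cofinite sets relies on there being
only one equation. For two equations, one is led to an algorithmic form of
the question of Ostafe and Shparlinski~\cite{OS} on common zeros.

\begin{question}
Given two linear recurrence sequences $(F_n)$ and $(G_m)$ in $\Qb[X]$, can
one decide whether $F_n(\alpha)=G_m(\alpha)=0$ for some $n,m\ge0$ and
$\alpha\in\C$?
\end{question}

\end{document}
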